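% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\topmatter
\title An Elementary Proof of Ostrovskii's Theorem on Sums and Products
of Banach Spaces
\endtitle
\rightheadtext{SUMS AND PRODUCTS OF BANACH SPACES}
\abstract
Using only textbook properties of the spaces $\ell_p$, we construct a
separable reflexive Banach space whose countable power (countable locally
convex direct sum) has a complemented subspace isomorphic to no product
(locally convex direct sum) of Banach spaces.
\endabstract
\endtopmatter

\document
Complemented subspaces of products of Hilbert spaces, and of countable
powers of $\ell_p$ or $c_0$, are again isomorphic to products of Banach
spaces (see \cite{D1}, \cite{DO}). It was asked whether the same holds for
all countable products of Banach spaces, and likewise for locally convex
direct sums (see \cite{D2, p.~71}, \cite{MM1, p.~147}). G.Metafune and
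V.B.Moscatelli \cite{MM2, p.~251} expected a negative answer, and
M.I.Ostrovskii \cite{O} obtained it. His proof, the only earlier one known
to us, rests on C.J.Read's space \cite{R}, which has the bounded
approximation property and fails the $\pi$-property. From Read's arguments
it takes a sequence of almost multiplicative functionals on algebras of
operators. It then uses an auxiliary Schauder decomposition, a comparison of
inductive topologies, and duality. This note gives a proof which needs none
of these tools. The norm is given by an explicit formula, and one
tridiagonal matrix provides the projection for both the sum and the product.

The general plan is that of \cite{O} and \cite{R}: find a space on which
slowly varying multipliers are bounded, although no projection can pass from
$1$ to $0$ as they do. To carry it out we use the fact that different spaces
$\ell_p$ can be placed very close to each other in a common Banach space.
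This was discovered by M.I.Kadets \cite{K}; see \cite{KO} for its connection
with interpolation. We prove the version that we need. Incomparability of
summands was used to study projections in \cite{EW}, and our matrix is the
idempotent usually attached to a partition of unity in the theory of vector
bundles.

The scalars may be real or complex. An {\it operator} is a continuous linear
map, a {\it projection} is an idempotent operator, and a {\it complemented}
subspace is the range of a projection. We write $I$ for the identity. An
operator $T$ is {\it bounded below} on a subspace $H$ if $\|Tx\|\ge c\|x\|$
for some $c>0$ and all $x\in H$. It is {\it strictly singular} if it is
bounded below on no infinite-dimensional subspace. We shall use the
following standard facts.
\roster
\item"(I)" If $1\le p,q<\infty$ and $p\ne q$, then every operator from
$\ell_p$ to $\ell_q$ is strictly singular. A finite sum of strictly singular
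operators is strictly singular \cite{LT, Section 2.c}.

\item"(II)" An operator from a Banach space into a locally convex direct sum
of Banach spaces has its range in a finite subsum, since every bounded set
lies in one \cite{RR, p.~92}. An operator from a topological product of
Banach spaces into a Banach space depends on finitely many coordinates,
since it is bounded on a basic neighbourhood of zero. The index sets here
are arbitrary.
\endroster

\proclaim{Theorem 1} There is a separable reflexive Banach space $B$ with
the following two properties.

A. The locally convex direct sum $X=\oplus_{n=1}^\infty B$ has a
complemented subspace $Y$ isomorphic to no locally convex direct sum of
Banach spaces.

B. The topological product $Z=\prod_{n=1}^\infty B$ has a complemented
subspace $W$ isomorphic to no topological product of Banach spaces.
\endproclaim

\demo{Proof} We begin with the construction of $B$. Put $\Delta=(1/4,1/2)$.
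For a scalar function $f$ on $\Delta$ let $\|f\|_L$ be the sum of $\sup|f|$
and the Lipschitz constant of $f$. Then $\|fg\|_L\le\|f\|_L\|g\|_L$.

For $0<t<1$ and a scalar $a\ne0$ put $a^{[t]}=a|a|^{t-1}$, and let
$0^{[t]}=0$. We apply this operation to sequences coordinatewise. Thus
$u\mapsto u^{[t]}$ is the Mazur map, a bijection of the unit sphere $\Sigma$
of $\ell_1$ onto the unit sphere of $\ell_{1/t}$. Write
$\langle x,y\rangle=\sum_ix_iy_i$. For $u,v\in\Sigma$ the function
$h_{u,v}(t)=\langle u^{[t]},v^{[1-t]}\rangle$, familiar from the proof of
the Riesz--Thorin theorem, satisfies
$$\|h_{u,v}\|_L\le5.\tag1$$
Indeed, $|h_{u,v}|\le1$ by H\"older's inequality. If $a,b>0$ and
$r=\min(a/b,b/a)$, then for $t\in\Delta$
$$\left|\frac d{dt}\,a^tb^{1-t}\right|=a^tb^{1-t}|\log r|
\le\max(a,b)\,r^{1/4}|\log r|\le2(a+b).$$
So the Lipschitz constant of $h_{u,v}$ is at most
$2\sum_i(|u_i|+|v_i|)=4$.

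For an odd prime $N$ let $D_N$ be the set of fractions $k/N$
$(k\in\Bbb N)$ lying in $\Delta$. These finite sets are pairwise disjoint.
Let $D$ be their union, and let $E_t=\ell_{1/t}$ for $t\in D$. For an
element $x=(x_t)$ of $B_N=\oplus_{t\in D_N}E_t$ put
$$\|x\|=\sup\Bigl\{\Bigl|\sum_{t\in D_N}g(t)\langle x_t,v^{[1-t]}\rangle
\Bigr|:\ v\in\Sigma,\ \|g\|_L\le1\Bigr\}.\tag2$$
H\"older's inequality gives $\|x\|\le\sum_t\|x_t\|_{1/t}$. The choice
$g(s)=\max(0,1-N|s-t|)/(N+1)$ gives $\|x_t\|_{1/t}\le(N+1)\|x\|$. Hence (2)
is an equivalent norm on a finite sum of separable reflexive spaces, and the
$\ell_2$-sum
$$B=\Bigl(\sum_N\oplus B_N\Bigr)_2$$
is separable and reflexive. Let $R_t$ be the coordinate projection of $B$
onto $E_t$. For $t\in D$ and $u\in\Sigma$ we regard $u^{[t]}$ as an element
of $E_t\subset B$.

\proclaim{Lemma 1} The space $B$ has the following properties.
\roster
\item"(a)" On each $E_t$ its norm is the usual norm of $\ell_{1/t}$.

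\item"(b)" For every Lipschitz function $f$ on $\Delta$ the formula
$M_f(x_t)_{t\in D}=(f(t)x_t)_{t\in D}$ defines an operator on $B$.

\item"(c)" If $s,t\in D_N$ and $u\in\Sigma$, then
$\|u^{[s]}-u^{[t]}\|\le5|s-t|$.
\endroster
\endproclaim

\demo{Proof} For (a), take $g=1$ in (2). The inequality
$\|fg\|_L\le\|f\|_L\|g\|_L$ shows that $M_f$ has norm at most $\|f\|_L$ on
every $B_N$, which gives (b). Finally, $\|u^{[s]}-u^{[t]}\|$ is the supremum
of the numbers $|(gh_{u,v})(s)-(gh_{u,v})(t)|$, and $\|gh_{u,v}\|_L\le5$ by
(1). This gives (c).
\enddemo

The next lemma is a standard gliding hump argument. It shows that a copy of
$\ell_{1/t}$ in $B$ has to come close to $E_t$.

\proclaim{Lemma 2} If $t\in D$ and a subspace $H\subset B$ is isomorphic to
$\ell_{1/t}$, then $I-R_t$ is not bounded below on $H$.
\endproclaim

\demo{Proof} Otherwise $G=(I-R_t)H$ is also isomorphic to $\ell_{1/t}$. On
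$G$ the operator $R_t$ vanishes, and every other $R_s$ is strictly singular
by (I). Hence, for every $n$, the projection
$\sum_{N\le n}\sum_{s\in D_N}R_s$ is not bounded below on $G$. It follows
that there are unit vectors of $B$, arbitrarily close to $G$, which are
supported by finitely many summands $B_N$ with $N>n$.

We can therefore choose successively unit vectors $y_1,y_2,\dots$, supported
by disjoint sets of summands $B_N$, and vectors $z_j\in G$ such that
$\sum_j\|y_j-z_j\|\le1/2$. For every finite sequence $c$ of scalars we have
$\|\sum c_jy_j\|=\|c\|_2$, and so
$$\tfrac12\|c\|_2\le\Bigl\|\sum c_jz_j\Bigr\|\le\tfrac32\|c\|_2.$$
Thus $\ell_2$ embeds into $\ell_{1/t}$. Since $t\ne1/2$, this contradicts
(I).
\enddemo

\proclaim{Lemma 3} Let $a,b\in\Delta$. No projection $P$ on $B$ is both
bounded below on each $E_t$ with $t<a$ and equal to zero on each $E_t$ with
$t>b$.
\endproclaim

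\demo{Proof} Suppose that $P$ is such a projection. Choose an odd prime
$N\ge20\|I-P\|$ so large that $\min D_N<a$ and $\max D_N>b$. Call $t\in D_N$
{\it good} if $P$ is bounded below on some subspace of $E_t$ isomorphic to
$\ell_{1/t}$. The least point of $D_N$ is good and the greatest is not. So
we get a contradiction if we show that, whenever $t$ is good and
$s=t+1/N\in D_N$, the point $s$ is good.

Since $t$ is good, $PB$ contains a subspace $H$ isomorphic to $\ell_{1/t}$.
Given $m$, consider those $z\in H$ for which the first $m$ coordinates of
$R_tz$ vanish. They form a closed subspace of finite codimension in $H$,
which is again isomorphic to $\ell_{1/t}$. By Lemma 2 it contains unit
vectors $z$ with $\|z-R_tz\|$ as small as we please. Truncating and
normalizing $R_tz$, we obtain unit vectors of $E_t$, arbitrarily close to
$H$, whose supports are finite and lie beyond $m$. As $I-P$ vanishes on $H$,
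we can choose successively disjointly supported $u_1,u_2,\ldots\in\Sigma$
such that
$$\sum_j\|(I-P)u_j^{[t]}\|\le1/4.\tag3$$

The closed linear span $F$ of the vectors $u_j^{[s]}$ in $E_s$ is isometric
to $\ell_{1/s}$. Let $y$ be a finite linear combination of these vectors
with $\|y\|=1$. We can write $y=\sum c_j^{[s]}u_j^{[s]}$, where
$\sum|c_j|=1$. Put $u=\sum c_ju_j\in\Sigma$. Since the supports are
disjoint,
$$u^{[s]}=y,\qquad u^{[t]}=\sum c_j^{[t]}u_j^{[t]}.$$
Here $|c_j^{[t]}|\le1$, so (3) and Lemma 1(c) give
$$\|(I-P)y\|\le\|(I-P)u^{[t]}\|+\|I-P\|\,\|u^{[s]}-u^{[t]}\|
\le\frac14+\frac{5\|I-P\|}N\le\frac12.$$
Hence $\|Py\|\ge1/2$. Thus $P$ is bounded below on $F$, and $s$ is good.
\enddemo

We now define $Y$ and $W$. Let $a_n=1/2-2^{-n-1}$ $(n\ge1)$. Define
functions $f_1,f_2,\dots$ on $\Delta$ as follows. On $[a_n,a_{n+1}]$ let
$f_n=\cos\alpha$ and $f_{n+1}=\sin\alpha$, where $\alpha$ increases linearly
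from $0$ to $\pi/2$, and let all the other functions vanish. Each $f_n$ is
Lipschitz and vanishes for $t\ge a_{n+1}$. Moreover, $\sum_nf_n^2=1$, and
$f_1(t)>0$ for $t<a_2$. The operators $M_n=M_{f_n}$ commute and satisfy
$$M_mM_n=0\quad(|m-n|>1),\qquad M_m\sum_{n=1}^kM_n^2=M_m\quad(k>m).\tag4$$

For a sequence $x=(x_n)_{n=1}^\infty$ of elements of $B$ put
$$(Qx)_m=\sum_nM_mM_nx_n.$$
The matrix $(M_mM_n)$ is tridiagonal, so $Q$ acts continuously both on $X$
and on $Z$. By (4) we have $\sum_nM_mM_n^2M_l=M_mM_l$, that is, $Q^2=Q$.
Hence the subspaces
$$Y=QX,\qquad W=QZ$$
are complemented.

Let $\pi_k$ be the projection onto the first $k$ coordinates in $X$ or $Z$.
For $k\ge2$ we introduce operators between $B$ and either of these spaces:
$$J_kx=(M_1x,\dots,M_kx,0,0,\dots),\qquad
K_k(x_1,x_2,\dots)=\sum_{n=1}^kM_nx_n.$$
Note that $J_k$ vanishes on $E_t$ for $t>a_{k+1}$. The definitions and (4)
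give
$$J_kK_k=\pi_kQ\pi_k,\qquad K_kJ_kM_1=M_1K_kJ_k=M_1,\tag5$$
$$Q(x,0,0,\dots)=J_kM_1x,\qquad (Qz)_1=M_1K_kz.\tag6$$

To prove part A, suppose that $Y$ is a locally convex direct sum of
subspaces isomorphic to Banach spaces. By (II), some finite subsum contains
$Q\pi_1X$. Let $S$ be the natural projection of $Y$ onto this subsum. Then
$T=SQ$ is a projection on $X$, it fixes every vector of $Q\pi_1X$, and
$QT=T$. Its range is isomorphic to a Banach space, so by (II) we have
$\pi_kT=T$ for some $k\ge2$. Now (5) gives $J_kK_kT=T$, and therefore
$$P=K_kTJ_k$$
is a projection on $B$. It vanishes on $E_t$ for $t>a_{k+1}$. By (6) we have
$TJ_kM_1=J_kM_1$, whence $PM_1=M_1$ by (5). So $P$ is the identity on $E_t$
for $t<a_2$. This contradicts Lemma 3, and part A follows.

To prove part B, suppose that $W$ is identified, by an isomorphism, with a
topological product of Banach spaces. By (II), the operator $w\mapsto w_1$
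from $W\subset Z$ to $B$ depends on only finitely many factors of this
product. Let $S$ be the natural projection of $W$ onto the product of these
factors, so that $(Sw)_1=w_1$. Then $T=SQ$ is a projection on $Z$, and
$QT=TQ=T$. Its range is isomorphic to a Banach space, so by (II) we have
$T\pi_k=T$ for some $k\ge2$. This time (5) gives $TJ_kK_k=T$, and
$P=K_kTJ_k$ is again a projection on $B$ which vanishes on $E_t$ for
$t>a_{k+1}$. By (6),
$$M_1K_kTz=(QTz)_1=(SQz)_1=(Qz)_1=M_1K_kz\qquad(z\in Z),$$
whence $M_1P=M_1$ by (5). Thus $\|M_1\|\,\|Px\|\ge f_1(t)\|x\|$ for
$x\in E_t$, and $P$ is bounded below on each $E_t$ with $t<a_2$. This also
contradicts Lemma 3, and the proof of Theorem 1 is complete.
\enddemo

\Refs
\widestnumber\key{MM2}

\ref\key D1\by P.Doma\'nski
\paper Complemented subspaces of products of Hilbert spaces
\jour Proc. Amer. Math. Soc.\vol110\yr1990\pages187--196\endref

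\ref\key D2\by P.Doma\'nski
\paper $\Cal L_p$-spaces and injective locally convex spaces
\jour Dissertationes Math.\vol298\yr1990\pages1--76\endref

\ref\key DO\by P.Doma\'nski and A.Orty\'nski
\paper Complemented subspaces of products of Banach spaces
\jour Trans. Amer. Math. Soc.\vol316\yr1989\pages215--231\endref

\ref\key EW\by I.S.Edelstein and P.Wojtaszczyk
\paper On projections and unconditional bases in direct sums of Banach spaces
\jour Studia Math.\vol56\yr1976\pages263--276\endref

\ref\key K\by M.I.Kadets
\paper Note on the gap between subspaces
\jour Funct. Anal. Appl.\vol9\yr1975\pages156--157\endref

\ref\key KO\by N.J.Kalton and M.I.Ostrovskii
\paper Distances between Banach spaces
\jour Forum Math.\vol11\yr1999\pages17--48\endref

\ref\key LT\by J.Lindenstrauss and L.Tzafriri
\book Classical Banach Spaces I. Sequence Spaces
\publ Springer-Verlag\publaddr Berlin\yr1977\endref

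\ref\key MM1\by G.Metafune and V.B.Moscatelli
\paper On twisted Fr\'echet and (LB)-spaces
\jour Proc. Amer. Math. Soc.\vol108\yr1990\pages145--150\endref

\ref\key MM2\by G.Metafune and V.B.Moscatelli
\paper Quojections and prequojections
\inbook Advances in the Theory of Fr\'echet Spaces\ed T.Terzio\u glu
\publ Kluwer\publaddr Dordrecht\yr1989\pages235--254\endref

\ref\key O\by M.I.Ostrovskii
\paper On complemented subspaces of sums and products of Banach spaces
\jour Proc. Amer. Math. Soc.\vol124\yr1996\pages2005--2012\endref

\ref\key R\by C.J.Read
\paper Different forms of the approximation property
\paperinfo unpublished manuscript\endref

\ref\key RR\by A.P.Robertson and W.Robertson
\book Topological Vector Spaces
\publ Cambridge Univ. Press\publaddr Cambridge\yr1964\endref

\endRefs
\enddocument
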